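# A short proof of the sharp endpoint bounds for averages along the moment curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Stovall's endpoint Lebesgue and Lorentz estimates for convolution with the moment curve, in every dimension. We apply Jensen's inequality to a reversible random walk on the incidence relation. Reversibility replaces the band structures of the original proof, and no extrapolation from restricted weak type is needed. The argument also gives the borderline Lorentz estimates that Stovall left open.

## 1. Introduction

Let $n\ge2$, $h(t)=(t,t^2,\dots,t^n)$, and
$$Tf(x)=\int_{-1}^1 f(x-h(t))\,dt,\qquad x\in\mathbb R^n .$$
Put $m=\frac{n(n-1)}2$, $N=m+n$, $p=\frac{n+1}2$ and $q=\frac{n(n+1)}{2(n-1)}$. Then
$$\frac1p=\frac nN,\qquad \frac1{q'}=\frac{m+1}N,\qquad \frac1p-\frac1q=\frac1N. \tag{1}$$

**Theorem.** *Let $1\le u\le v\le\infty$, $u\le q$ and $v\ge p$. Then $T$ is bounded from $L^{p,u}$ to $L^{q,v}$ and from $L^{q',v'}$ to $L^{p',u'}$. Consequently $T$ is bounded from $L^r$ to $L^s$ whenever $(1/r,1/s)$ lies in the closed convex hull of $(0,0)$, $(1,1)$, $(1/p,1/q)$ and $(1/q',1/p')$.*

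### Previous results

The Lebesgue estimates are due to Littman [13] for $n=2$ and to Oberlin [14] for $n=3$. Christ [6] proved restricted weak type $(p,q)$ in all dimensions, using his method of refinements and a combinatorial "band structure".

Stovall [15] proved the theorem under the strict inequalities $u<v$, $u<q$, $v>p$, which include the strong type $(p,q)$ estimate. Her proof combines a two-stage band structure, two trilinear inequalities, and an extrapolation argument from [7]. She also showed that the non-strict inequalities are necessary. She later extended her bounds to polynomial curves [16].

There are other routes to the Lebesgue estimates, developed for more general operators. Gressman [9] proved restricted weak type by combining refinements with inequalities for polynomials. Christ, Dendrinos, Stovall and Street [8] obtained strong type through a structure theorem for quasi-extremal sets. Gressman [10, 11] gave a different approach, based on Guth's visibility lemma from the endpoint multilinear Kakeya theorem.

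The borderline Lorentz estimates are known for $n=2$ (Bak, Oberlin and Seeger [2]), and for $n=3$ with $v=p$ (Bennett and Seeger [4]).

### What is new

The main contribution is the proof. It uses only Jensen's inequality, one change of variables with a Vandermonde Jacobian, and textbook facts about Lorentz spaces. It assumes no earlier $L^p$-improving estimate. It needs no refinements, band structures, Bézout theorem, analysis of quasi-extremals, extrapolation or Kakeya-type input.

The proof also covers the borderline cases $u=v$, $u=q$ and $v=p$, so the range of $(u,v)$ is optimal. To my knowledge these cases are new, apart from those in [2, 4].

The use of alternating sums of points on the curve, and of their Vandermonde Jacobian, comes from Christ [6]. The passage between norm inequalities and entropy inequalities is in the spirit of Carlen and Cordero-Erausquin [5]. Counting paths by means of a stationary random walk is a known device in graph theory [1, 12].

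### The idea

This paragraph is only motivation. Join $y\in E$ to $x\in F$ by an edge when $x=y+h(t)$. Suppose the edges at each $x$ have $t$-measure $\alpha$, and those at each $y$ have $t$-measure $\beta$. We want to show that the set of all edges has measure $\gtrsim\alpha^{m+1}\beta^n$.

The paths $(t_1,\dots,t_{2n-1})$ that continue a given edge from its endpoint $y$ have measure $\alpha^{n-1}\beta^n$. Freeze $t_2,t_4,\dots,t_{2n-4}$. The other parameters determine the last edge, and the Jacobian is a product of $m$ differences, each typically $\gtrsim\alpha$. The difficulty is that freezing $t_{2i}$ costs a factor $|t_{2i}-t_{2i-2}|$, which may be much larger than $\alpha$.

However, *reversing a random path exchanges even and odd indices*. In geometric mean, these $n-2$ costs therefore cancel exactly against the $n-2$ factors $|t_{2i+1}-t_{2i-1}|$ of the Jacobian. What remains is $\alpha^{n-1}\beta^n\alpha^{m-(n-2)}=\alpha^{m+1}\beta^n$.

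## 2. Preliminaries

Constants $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $n$ and the Lorentz exponents. Constants $C_\varepsilon$ may also depend on a parameter $\varepsilon\in(0,\frac12]$. All sets and functions are Borel.

### Reduction to step functions

We use four standard facts about $L^{r,u}$ for $1<r<\infty$ and $1\le u\le\infty$ (see [3]).

* $L^{r,u}\subset L^{r,v}$ continuously when $u\le v$.
* $\|\phi\|_{r,u}\sim\sup\{\int|\phi g|:\|g\|_{r',u'}\le1\}$.
* A linear operator that is a contraction on $L^1$ and on $L^\infty$ has norm at most $C$ on $L^{r,u}$.
* If $u<\infty$ and the $E_j$ are disjoint, then $\|\sum_j2^j\chi_{E_j}\|_{r,u}^u\sim\sum_j2^{ju}|E_j|^{u/r}$.

It suffices to prove
$$\|Tf\|_{q,u}\lesssim\|f\|_{p,u}\qquad\text{for } p\le u\le q. \tag{2}$$
Indeed, for $(u,v)$ as in the theorem, $\max(u,p)$ lies in both $[u,v]$ and $[p,q]$, so (2) gives $T:L^{p,u}\to L^{q,v}$. The adjoint $T^*g(y)=\int_{-1}^1g(y+h(t))\,dt$ is $T$ conjugated by $x\mapsto-x$, so duality gives the second Lorentz bound. The Lebesgue bounds follow by taking $(u,v)=(p,q)$ and interpolating with the trivial $L^1$ and $L^\infty$ bounds.

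By a *step function* we mean a finite sum $\sum_j 2^j\chi_{E_j}$ with disjoint bounded sets $E_j$. By positivity and monotone convergence, we may assume in (2) that $f$ is a step function. Let $G_l=\{2^l\le Tf<2^{l+1}\}$. Call a step function $g=\sum_k2^k\chi_{F_k}$ *adapted* to $f$ if each $F_k$ is a finite union of sets $G_l$. It suffices to prove
$$B:=\int g\,Tf\ \lesssim\ \Big(\sum_j2^{ju}|E_j|^{u/p}\Big)^{1/u}\Big(\sum_k2^{ku'}|F_k|^{u'/q'}\Big)^{1/u'} \tag{3}$$
for $p\le u\le q$ and $g$ adapted to $f$.

To see this, let $\phi=\sum_l2^l\chi_{G_l}\sim Tf$, and choose $g\ge0$ with $\|g\|_{q',u'}\lesssim1$ and $\int\phi g\gtrsim\|\phi\|_{q,u}$. Replace $g$ by its mean on each $G_l$ of positive measure, and by $0$ elsewhere. This operation contracts $L^1$ and $L^\infty$ and preserves $\int\phi g$. Keep finitely many $G_l$ that carry at least half of this integral, and round the nonzero values up to powers of $2$. The resulting $g$ is adapted and still has both properties, so (3) implies (2).

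### Two tools

If a random point $\xi$ has probability density $\rho$, and $W\ge0$, then $\mathbb E[W(\xi)/\rho(\xi)]\le\int W$. Jensen's inequality gives
$$\mathbb E\log\frac{W(\xi)}{\rho(\xi)}\le\log\int W. \tag{4}$$

The curvature of $h$ enters only through the following lemma.

**Lemma 1.** *For $\psi\ge0$ on $\mathbb R^n$,*
$$\int_{\mathbb R^n}\psi\big(h(s_1)+\dots+h(s_{n-1})-h(s_n)\big)\prod_{i<j}|s_i-s_j|\,ds\le\int_{\mathbb R^n}\psi .$$

*Proof.* The map inside $\psi$ has absolute Jacobian $n!\prod_{i<j}|s_i-s_j|$. So it suffices to show that it is at most $(n-1)!$-to-one on points with distinct coordinates.

Suppose two such points $s,s'$ have the same image. Then $(s_1,\dots,s_{n-1},s_n')$ and $(s_1',\dots,s_{n-1}',s_n)$ have the same first $n$ power sums. By Newton's identities they are permutations of each other. Since $s_n\notin\{s_1,\dots,s_{n-1}\}$, we get $s_n=s_n'$. Hence $(s'_1,\dots,s'_{n-1})$ is a permutation of $(s_1,\dots,s_{n-1})$. ∎

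## 3. The random walk

Let $f,g$ be any step functions with $B=\int g\,Tf>0$. An *edge* is a triple $z=(x,y,t)$ with $x=y+h(t)$ and $|t|\le1$. The space of edges carries the measure $dz=dx\,dt=dy\,dt$ and the probability density
$$\mu(z)=f(y)g(x)/B .$$
Where $\mu>0$, define
$$\alpha(z)=\frac{Tf(x)}{f(y)},\qquad \beta(z)=\frac{T^*g(y)}{g(x)}.$$
For a random edge with density $\mu$:

* $x$ has density $g\,Tf/B=\alpha\mu$, and given $x$, the parameter $t$ has density $1/\alpha$;
* $y$ has density $f\,T^*g/B=\beta\mu$, and given $y$, the parameter $t$ has density $1/\beta$.

The conditional densities are understood to vanish where $\mu=0$. The densities of $z$, $x$ and $y$ are bounded and have bounded support. Since $s\log s$ is bounded near $0$, the random variables $\log\mu$, $\log(\alpha\mu)$ and $\log(\beta\mu)$ are integrable. So the numbers
$$w=\mathbb E\log\mu,\qquad a=\mathbb E\log\alpha,\qquad b=\mathbb E\log\beta$$
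are finite.

Define a Markov chain of edges $z_i=(x_i,y_i,t_i)$, $i\ge0$. The edge $z_0$ has density $\mu$. For odd $i$, keep $y_i=y_{i-1}$ and choose $t_i$ afresh from the law of $t$ given $y$. For even $i\geq 2$, keep $x_i=x_{i-1}$ and choose $t_i$ afresh from the law of $t$ given $x$. Every $z_i$ has density $\mu$, and the chain has two symmetries.

* **Shift:** $(z_2,z_3,\dots)$ has the same law as $(z_0,z_1,\dots)$.
* **Reversal:** for odd $r$, $(z_r,\dots,z_0)$ has the same law as $(z_0,\dots,z_r)$.

The first is immediate. For the second, the transition operator $\Pi_i$ of step $i$ is conditional expectation given $y$ or given $x$, so it is self-adjoint on $L^2(\mu)$. For bounded real functions $\phi_i$, regarded as multiplication operators,
$$\mathbb E\prod_{i=0}^r\phi_i(z_i)=\langle 1,\phi_0\Pi_1\phi_1\cdots\Pi_r\phi_r1\rangle_{L^2(\mu)} .$$
Take adjoints, and note that $\Pi_{r+1-i}=\Pi_i$ when $r$ is odd.

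Write $\|X\|=\mathbb E|X|$ and $X^\pm=\max(\pm X,0)$. Put $\alpha_i=\alpha(z_i)$, $A_i=\log\alpha_i$, and
$$d_{ij}=\log|t_i-t_j|-A_i\qquad(i\text{ odd},\ j>i).$$
For $r>0$ we shall use the probability density
$$\kappa_r(s)=\frac{\varepsilon}{4|s|}\exp\Big(-\varepsilon\Big|\log\frac{|s|}{r}\Big|\Big),\qquad s\in\mathbb R\setminus\{0\}.$$

The next lemma says that $|t_i-t_j|$ is not often much smaller than $\alpha_i$.

**Lemma 2.** *For odd $i$ and $j>i$, the variable $d_{ij}$ is integrable, and for every $\varepsilon\in(0,\frac12]$,*
$$\mathbb E\,d_{ij}^-\le2\varepsilon\|A_1-A_2\|+C_\varepsilon .$$

*Proof.* By reversal, the conditional density of $t_i$ given $z_{i+1},\dots,z_j$ is $1/\alpha_i$. Hence $t_i\neq t_j$ almost surely, and $U=\alpha_i\,\kappa_{\alpha_{i+1}}(t_i-t_j)$ satisfies $\mathbb EU\le1$. Moreover,
$$U\ge\log U=\log\frac\varepsilon4-d_{ij}-\varepsilon|d_{ij}+A_i-A_{i+1}| .$$
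Therefore
$$(1-\varepsilon)\,d_{ij}^-\le U+\varepsilon|A_i-A_{i+1}|+\log\frac4\varepsilon$$
when $d_{ij}<0$, and this inequality is trivial otherwise. Taking expectations and using the shift symmetry gives the bound. Finally, $d_{ij}^+\le\log2+|A_i|$ is integrable. ∎

Our Vandermonde determinant will involve the $n$ indices
$$S=\{1,3,\dots,2n-3\}\cup\{2n-2\}.$$
In each of the $m$ pairs $i<j$ from $S$, the index $i$ is odd. Exactly $n-2$ of these pairs have $j=i+2$. Let $\mathcal P$ be the set of the other pairs, and define
$$D=\sum_{(i,j)\in\mathcal P}\|d_{ij}\|<\infty .$$
This number does not depend on $\varepsilon$. It will appear as a gain in the main inequality, and it controls all the errors.

**Lemma 3.** *We have $\|A_1-A_2\|\le2D$. If $n\ge3$, then also $\|A_i-A_{i+1}\|\le6D$ for all $i\ge0$, and $\|d_{13}\|\le C(1+D)$.*

*Proof.* The set $\mathcal P$ contains $(2n-3,2n-2)$, and also $(2n-5,2n-2)$ if $n\ge3$. By shifting, $\|d_{12}\|\le D$, and $\|d_{14}\|\le D$ if $n\ge3$.

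For even $j\ge2$, reversal with $r=j+1$ exchanges $z_1$ and $z_j$. So $\log|t_1-t_j|-A_j$ has the same law as $d_{1j}=\log|t_1-t_j|-A_1$. Subtracting these two variables gives
$$\|A_1-A_j\|\le2\|d_{1j}\| .$$
The case $j=2$ is the first claim.

Now let $n\ge3$. Using $j=4$ as well,
$$\|A_2-A_3\|\le\|A_2-A_1\|+\|A_1-A_4\|+\|A_4-A_3\|\le6D,$$
and the second claim follows by shifting. Next, $|t_1-t_3|\le2\max(|t_1-t_4|,|t_3-t_4|)$ gives
$$d_{13}^+\le\log2+|d_{14}|+|d_{34}|+|A_3-A_1| .$$
Thus $\mathbb E\,d_{13}^+\le C(1+D)$. Lemma 2 with $\varepsilon=\frac12$ gives the same bound for $\mathbb E\,d_{13}^-$. ∎

## 4. The main inequality

For a random variable $\lambda$ with finitely many values, write $P_\lambda(l)=\mathbb P(\lambda=l)$. Its entropy is $H(\lambda)=-\mathbb E\log P_\lambda(\lambda)$.

**Proposition.** *Let $\lambda(z)=\log_2f(y)$. Alternatively, if $n\ge3$ and $g$ is adapted to $f$, let $\lambda(z)=\lfloor\log_2Tf(x)\rfloor$. In either case*
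$$w+(m+1)a+nb+H(\lambda)\le C. \tag{5}$$

*Proof.* In both cases $\lambda$ takes finitely many integer values on $\{\mu>0\}$.

**Step 1: $\lambda$ changes little along the walk.** We claim that
$$\|\lambda(z_{2n-1})-\lambda(z_0)\|\le C(1+D). \tag{6}$$
At an odd step $f(y_i)$ does not change. At an even step $x_i=x_{i-1}$, so
$$\log f(y_i)-\log f(y_{i-1})=A_{i-1}-A_i,$$
which has norm $\|A_1-A_2\|\le2D$. This proves (6) in the first case. The second case follows from $\log Tf(x_i)=\log f(y_i)+A_i$ and Lemma 3.

**Step 2: a test function.** Condition on $z_0$. The vector $\mathbf t=(t_1,\dots,t_{2n-1})$ has density
$$\rho=\prod_{i=1}^{n}\beta(z_{2i-1})^{-1}\prod_{i=1}^{n-1}\alpha(z_{2i})^{-1}.$$
The edge $z_{2n-1}$ is a function of $\mathbf t\in[-1,1]^{2n-1}$: its parameter is $t_{2n-1}$, and
$$y_{2n-1}=y_0+h(t_1)-h(t_2)+\dots+h(t_{2n-3})-h(t_{2n-2}).$$
Define
$$\psi(z)=\frac{\mu(z)}{P_\lambda(\lambda(z))}\,e^{-\varepsilon|\lambda(z)-\lambda(z_0)|},$$
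with $\psi(z)=0$ where $\mu(z)$ or $P_\lambda(\lambda(z))$ vanishes. Integrating over each level set of $\lambda$ gives $\int\psi\,dz\le\sum_{l\in\mathbb Z}e^{-\varepsilon|l|}\le C_\varepsilon$. Put
$$V=\prod_{\substack{i,j\in S\\ i<j}}|t_i-t_j|,\qquad W(\mathbf t)=\psi(z_{2n-1})\,V\prod_{i=1}^{n-2}\kappa_{\alpha_0}(t_{2i}-t_{2i-2}).$$

Integrate $W$ first in $(t_i)_{i\in S}$, using Lemma 1, and then in $t_{2n-1}$. These variables do not occur in the factors $\kappa_{\alpha_0}$, and the integral of $\psi(z_{2n-1})V$ over them is at most $\int\psi\,dz$. Then integrate in $t_{2n-4},\dots,t_4,t_2$, in that order; each factor $\kappa_{\alpha_0}$ contributes $1$. Hence $\int W\,d\mathbf t\le C_\varepsilon$. Applying (4) and averaging over $z_0$, we get
$$\mathbb E\log W+(n-1)a+nb\le C_\varepsilon. \tag{7}$$

**Step 3: the factors of $W$.** Let $\mathcal E$ denote any quantity of the form $C\varepsilon D+C_\varepsilon$, with $C$ independent of $\varepsilon$. By (6),
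$$\mathbb E\log\psi(z_{2n-1})\ge w+H(\lambda)-\mathcal E. \tag{8}$$

By Lemmas 2 and 3, $\mathbb E\,d_{ij}=\|d_{ij}\|-2\,\mathbb E\,d_{ij}^-\ge\|d_{ij}\|-\mathcal E$. We use this for the pairs in $\mathcal P$. For the other $n-2$ pairs, $\mathbb E\,d_{i,i+2}=\mathbb E\,d_{13}$ by shifting. Since $\log|t_i-t_j|=A_i+d_{ij}$,
$$\mathbb E\log V\ge ma+(n-2)\,\mathbb E\,d_{13}+D-\mathcal E. \tag{9}$$

Finally, let $1\le i\le n-2$, so that $n\ge3$. Shifting, and then reversing with $r=3$, shows that $(z_{2i},z_{2i-2})$ has the law of $(z_1,z_3)$. Thus $\delta_i=\log|t_{2i}-t_{2i-2}|-A_{2i}$ has the law of $d_{13}$. We have
$$\log\kappa_{\alpha_0}(t_{2i}-t_{2i-2})=\log\frac\varepsilon4-A_{2i}-\delta_i-\varepsilon|\delta_i+A_{2i}-A_0|,$$
and $\|\delta_i+A_{2i}-A_0\|\le C(1+D)$ by Lemma 3. Therefore
$$\mathbb E\log\kappa_{\alpha_0}(t_{2i}-t_{2i-2})\ge-a-\mathbb E\,d_{13}-\mathcal E. \tag{10}$$

Insert (8), (9) and the $n-2$ inequalities (10) into (7). The terms $\mathbb E\,d_{13}$ cancel, leaving
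$$w+(m+1)a+nb+H(\lambda)+D\le C\varepsilon D+C_\varepsilon .$$
Choose $\varepsilon=\varepsilon(n)$ so that $C\varepsilon\le1$. Since $D$ is finite, (5) follows. ∎

## 5. Proof of the theorem

We prove (3). Let $p\le u\le q$, let $g$ be adapted to $f$, and assume $B>0$. For a random edge put $J=\log_2f(y)$ and $K=\log_2g(x)$, so that $y\in E_J$ and $x\in F_K$.

The Proposition gives (5) for $\lambda=J$. We check that (5) also holds for $\lambda=K$.

* If $n\ge3$, then $K$ is a function of $\lfloor\log_2Tf(x)\rfloor$, because $g$ is adapted. So its entropy is no larger.
* If $n=2$, apply the first case of the Proposition, which does not require adaptedness, to the pair $(g(-\,\cdot),f(-\,\cdot))$. The map $(x,y,t)\mapsto(-y,-x,t)$ shows that this preserves $w$, exchanges $a$ with $b$, and exchanges $J$ with $K$. Since $m+1=n$ here, we obtain (5) for $K$.

Let $M=\max(H(J),H(K))$. By (1) and the identity $(m+1)+n=N+1$, these two instances of (5) can be written as
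$$-w\le-\frac{b+w}p-\frac{a+w}{q'}-\frac MN+C. \tag{11}$$

Apply (4) to $y$, whose density is $\beta\mu$, with $W=P_J(j)/|E_j|$ on each $E_j$ of positive measure and $W=0$ elsewhere. Do the same for $x$. This gives
$$-(b+w)\le H(J)+\mathbb E\log|E_J|,\qquad-(a+w)\le H(K)+\mathbb E\log|F_K| .$$
Because $p\le u\le q$, the numbers $\frac1p-\frac1u$ and $\frac1{q'}-\frac1{u'}$ are nonnegative, and their sum is $\frac1N$. Hence
$$\frac MN\ge\Big(\frac1p-\frac1u\Big)H(J)+\Big(\frac1{q'}-\frac1{u'}\Big)H(K).$$
Also $-w=\log B-\mathbb E\log2^J-\mathbb E\log2^K$. Substituting these facts into (11), we obtain
$$\log B\le\frac1u\,\mathbb E\log\frac{2^{Ju}|E_J|^{u/p}}{P_J(J)}+\frac1{u'}\,\mathbb E\log\frac{2^{Ku'}|F_K|^{u'/q'}}{P_K(K)}+C .$$
By (4) for counting measure, the two expectations are at most $\log\sum_j2^{ju}|E_j|^{u/p}$ and $\log\sum_k2^{ku'}|F_k|^{u'/q'}$ respectively. Exponentiating gives (3), and the theorem follows. ∎

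## References

1. N. Alon, S. Hoory and N. Linial, *The Moore bound for irregular graphs*, Graphs Combin. 18 (2002), 53–57.
2. J.-G. Bak, D. M. Oberlin and A. Seeger, *Two endpoint bounds for generalized Radon transforms in the plane*, Rev. Mat. Iberoamericana 18 (2002), 231–247.
3. C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
4. J. Bennett and A. Seeger, *The Fourier extension operator on large spheres and related oscillatory integrals*, Proc. London Math. Soc. 98 (2009), 45–82.
5. E. A. Carlen and D. Cordero-Erausquin, *Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities*, Geom. Funct. Anal. 19 (2009), 373–405.
6. M. Christ, *Convolution, curvature, and combinatorics: a case study*, Internat. Math. Res. Notices (1998), no. 19, 1033–1048.
7. M. Christ, *Quasiextremals for a Radon-like transform*, arXiv:1106.0722.
8. M. Christ, S. Dendrinos, B. Stovall and B. Street, *Endpoint Lebesgue estimates for weighted averages on polynomial curves*, arXiv:1710.07688.
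9. P. T. Gressman, *$L^p$-improving estimates for averages on polynomial curves*, arXiv:0812.2589.
10. P. T. Gressman, *$L^p$-improving estimates for Radon-like operators and the Kakeya–Brascamp–Lieb inequality*, arXiv:2008.01886.
11. P. T. Gressman, *Testing conditions for multilinear Radon–Brascamp–Lieb inequalities*, arXiv:2201.12201.
12. S. Kopparty and B. Rossman, *The homomorphism domination exponent*, European J. Combin. 32 (2011), 1097–1114.
13. W. Littman, *$L^p$–$L^q$ estimates for singular integral operators arising from hyperbolic equations*, Proc. Sympos. Pure Math. 23, Amer. Math. Soc., 1973, 479–481.
14. D. M. Oberlin, *Convolution estimates for some measures on curves*, Proc. Amer. Math. Soc. 99 (1987), 56–60.
15. B. Stovall, *Endpoint bounds for a generalized Radon transform*, J. London Math. Soc. 80 (2009), 357–374; arXiv:0905.3926.
16. B. Stovall, *Endpoint $L^p\to L^q$ bounds for integration along certain polynomial curves*, J. Funct. Anal. 259 (2010), 3205–3229; arXiv:1710.07668.
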